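\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weighted restriction estimates for the circle]{A short proof of the optimal weighted Fourier restriction estimates for the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mandel's characterization of the $L^r$-$L^q$ bounds for the Fourier extension operator of the circle with weight $(1+|x|)^{-\alpha}(1+|y|)^{-\beta}$ or $(1+|x|+|y|)^{-\gamma}$, including all endpoint cases. It rests on a comparison of level sets with rectangles.
\end{abstract}

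\maketitle

\section{Introduction}

This note is concerned with weighted bounds for the Fourier extension operator
$$
 (\mathcal R^*F)(x,y):=\frac1{2\pi}\int_{\Sph}e^{i(x,y)\cdot\omega}F(\omega)\,d\sigma(\omega),\qquad (x,y)\in\R^2,
$$
where $\sigma$ is arc length on the unit circle $\Sph$. The unweighted problem was settled in \cite{Fefferman,Zygmund}.

\begin{thm}[Fefferman, Zygmund]\label{thm:FZ}
$\mathcal R^*$ maps $L^r(\Sph)$ boundedly to $L^q(\R^2)$ exactly when $q>4$ and $q\ge 3r'$.
\end{thm}

For $\alpha,\beta\geq 0$ put
$$
 (\mathcal R^*_{\alpha,\beta}F)(x,y):=(1+|x|)^{-\alpha}(1+|y|)^{-\beta}(\mathcal R^*F)(x,y).
$$
Bloom and Sampson \cite{BloomSampson} showed that $\alpha=\frac13$ is the least exponent for which $\mathcal R^*_{\alpha,\alpha}$ is bounded from $L^2(\Sph)$ to $L^2(\R^2)$. Both results are contained in the main theorem of Mandel \cite[Theorem~3]{Mandel}. As $x$ and $y$ can be exchanged, we state it for $\alpha\ge\beta$.

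\begin{thm}[Mandel]\label{thm:main}
Let $0\le\beta\le\alpha<\infty$, $1\le r\le\infty$ and $0<q<\infty$. Then $\mathcal R^*_{\alpha,\beta}:L^r(\Sph)\to L^q(\R^2)$ is bounded if and only if $\alpha+\beta>\frac2q-\frac12$ and one of the following holds:
\begin{itemize}
 \item[(i)] $\alpha\ge\frac1q$ and $2\beta>\frac2q-\frac1{r'}$,
 \item[(ii)] $\alpha<\frac1q$ and $\alpha+2\beta>\frac3q-\frac1{r'}$,
 \item[(iii)] $\alpha>\frac1q$, $2\beta=\frac2q-\frac1{r'}$ and $1<r\le q$,
 \item[(iv)] $\alpha<\frac1q$, $\alpha+2\beta=\frac3q-\frac1{r'}$ and $1<r\le q$.
\end{itemize}
For $q=\infty$ there is no restriction on $\alpha,\beta,r$.
\end{thm}

The proof in \cite{Mandel} starts from a bound in mixed Lorentz spaces. This is interpolated with Theorem~\ref{thm:FZ} by means of a version of Stein's theorem for quasi-Banach lattices \cite{GM}. The resulting spaces and exponents are then identified, and real interpolation gives the strong bounds. The necessity of $r\le q$ in (iii),(iv) is derived from two counterexamples based on asymptotics of oscillatory integrals, followed by another complex interpolation. A related scheme, in which a weighted $L^2$ bound is interpolated with Theorem~\ref{thm:FZ}, is used in \cite{KLOS} for biradial functions.

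Our purpose is to give a direct proof. Consider a set of measure $m$ in a short arc ending at $(0,1)$, and a superlevel set $S$ of the extension of its characteristic function. The Hausdorff--Young inequality bounds the horizontal sections, the vertical sections and the area of $S$ by
$$
 \frac Tm,\qquad \frac T{m^2},\qquad \frac{T^2}{m^3},
$$
where $T$ depends only on the ratio of $m$ to the level. The third number is the product of the first two, as it would be for a rectangle. This forces the weighted measure of $S$ to be at most three times that of a dilated Knapp rectangle (Lemma~\ref{lem:rectangle}). One application of the Marcinkiewicz theorem, with the measure held fixed, completes the sufficiency proof. For the necessity we use the constant density and one sum of Knapp examples.

The weight matters only through its monotonicity and its integrals over rectangles. We therefore also recover the second result of \cite[Theorem~6]{Mandel}, which concerns
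$$
 (\mathfrak R^*_\gamma F)(x,y):=(1+|x|+|y|)^{-\gamma}(\mathcal R^*F)(x,y).
$$
For $q\geq 2$ it goes back to \cite{BloomSampson}, except for some endpoint cases; concerning these see also the appendix of \cite{BN}.

\begin{thm}[Mandel]\label{thm:main2}
Let $0\le\gamma<\infty$, $1\le r\le\infty$, $0<q<\infty$ and $\gamma_*:=\max\{\frac3{2q}-\frac1{2r'},\frac2q-\frac1{r'}\}$. Then $\mathfrak R^*_\gamma:L^r(\Sph)\to L^q(\R^2)$ is bounded if and only if $\gamma>\frac2q-\frac12$ and one of the following holds:
\begin{itemize}
 \item[(i)] $\gamma>\gamma_*$,
 \item[(ii)] $\gamma=\gamma_*$, $1<r\le q$ and $q\ne r'$.
\end{itemize}
For $q=\infty$ there is no restriction on $\gamma,r$.
\end{thm}

\begin{rem}~
\begin{itemize}
 \item[(a)] We quote only the Hausdorff--Young inequality, the Marcinkiewicz theorem with the standard embeddings of Lorentz spaces, and the asymptotics of $J_0$. In particular, Theorem~\ref{thm:FZ} is not used; it is reproved as the case $\alpha=\beta=0$.
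 \item[(b)] Most ingredients are known. The area bound comes from the squaring argument of \cite{Fefferman,Zygmund}. The use of the Hausdorff--Young inequality along lines, the route through restricted weak type bounds, and the tests with the constant density and a single cap all appear in \cite{Mandel}. Knapp examples of different scales are superposed in \cite[Section~1]{BakSeeger}, and averaging over signs is a standard device. The simplification comes from combining the three unweighted bounds through Lemma~\ref{lem:rectangle}.
\end{itemize}
\end{rem}

\section{Preliminaries}

The case $q=\infty$ of both theorems follows from $\|\mathcal R^*F\|_\infty\le\|F\|_1$, so from now on $0<q<\infty$. Implicit constants may depend on the exponents and on the weight. We write $t_+:=\max\{t,0\}$ and
\begin{gather*}
 I:=(0,\tfrac\pi4),\qquad \omega(\phi):=(\sin\phi,\cos\phi),\\
 (Ef)(x,y):=\int_I e^{i(x\sin\phi+y\cos\phi)}f(\phi)\,d\phi .
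\end{gather*}
A continuous function $w:\R^2\to(0,1]$ is called a \emph{monotone weight} if $w(x,y)\ge w(\tilde x,\tilde y)$ whenever $|x|\le|\tilde x|$ and $|y|\le|\tilde y|$. Given such a weight, we set
$$
 d\mu:=w\,dx\,dy,\quad Q(X,Y):=[-X,X]\times[-Y,Y],\quad M(X,Y):=\mu(Q(X,Y)).
$$

Let $U\subset\R^d$ be open and let $\Phi:U\to\R^d$ be an injective $C^1$ map with $J:=|\det D\Phi|>0$. After the substitution $\xi=\Phi(t)$, the Hausdorff--Young inequality reads
\begin{equation}\label{eq:HY}
 \Big\|\int_U e^{iz\cdot\Phi(t)}f(t)\,dt\Big\|_{L^s_z(\R^d)}\les\Big(\int_U|f|^pJ^{1-p}\,dt\Big)^{1/p}
\end{equation}
for $f\in L^1(U)$, $2<s<\infty$ and $p=s'$.

We need the following case of the off-diagonal Marcinkiewicz theorem \cite[Theorem~1.4.19]{Grafakos}. Its two endpoints are $(1,\infty)$ and $(\rho_0,q_0)$ with $\frac1{\rho_0}=1-\frac\kappa{q_0}$, and the second Lorentz exponent is taken to be $q$.

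\begin{thm}[Marcinkiewicz]\label{thm:Marc}
Let $0<\kappa<q_0<q<\infty$ and $\frac1\rho=1-\frac\kappa q$. Let $A:L^1(I)\to L^\infty(\mu)$ be a bounded linear operator such that
$$
 \mu(\{|A\ind_\Omega|>\lambda\})\les\lambda^{-q_0}|\Omega|^{q_0-\kappa}
$$
for all measurable $\Omega\subset I$ and all $\lambda>0$. Then $A:L^{\rho,q}(I)\to L^q(\mu)$ is bounded.
\end{thm}

Since $I$ has finite measure, the Lorentz space in this theorem satisfies
\begin{equation}\label{eq:embedding}
 L^r(I)\hookrightarrow L^{\rho,q}(I)\qquad\text{if } r>\rho \text{ or } r=\rho\le q.
\end{equation}
Finally, if $h\geq0$ is a nonincreasing function of $|t|$, $t\in\R$, then
\begin{equation}\label{eq:rearr}
 \int_Dh(t)\,dt\le\int_{-L}^Lh(t)\,dt\qquad\text{whenever } |D|\le 2L.
\end{equation}
The next lemma is a planar version of this elementary fact.

\begin{lem}\label{lem:rectangle}
Let $w$ be a monotone weight and $X,Y>0$. Let $S\subset\R^2$ be a Borel set whose horizontal sections have length at most $2X$, whose vertical sections have length at most $2Y$, and whose area is at most $4XY$. Then $\mu(S)\le3M(X,Y)$.
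\end{lem}

\begin{proof}
Apply \eqref{eq:rearr} to $w(x,\cdot)$ on each vertical section and integrate over $|x|\le X$. This gives $\mu(S\cap\{|x|\le X\})\le M(X,Y)$. In the same way, $\mu(S\cap\{|y|\le Y\})\le M(X,Y)$. On the rest of $S$ we have $w\le w(X,Y)$, while $w\ge w(X,Y)$ on $Q(X,Y)$. So the rest has $\mu$-measure at most $4XY\,w(X,Y)\le M(X,Y)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} -- Sufficient conditions}\label{sec:suff}

We begin with the three unweighted bounds.

\begin{lem}\label{lem:three}
Let $2<s<\infty$, let $\Omega\subset I$ have measure $m>0$, and put $u:=m^{-1}|E\ind_\Omega|$. Then
$$
 \sup_y\int_\R u^s\,dx\les\frac1m,\qquad
 \sup_x\int_\R u^s\,dy\les\frac1{m^2},\qquad
 \int_{\R^2}u^{2s}\,dx\,dy\les\frac1{m^3}.
$$
\end{lem}

\begin{proof}
Let $p:=s'\in(1,2)$. By \eqref{eq:rearr} we have, uniformly in $\psi\in[0,\frac\pi4]$,
\begin{equation}\label{eq:sing}
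 \int_\Omega|\sin(\phi-\psi)|^{1-p}\,d\phi\les\int_{-m/2}^{m/2}|t|^{1-p}\,dt\les m^{2-p}.
\end{equation}
We use \eqref{eq:HY} on $I$, first with $\Phi=\sin$ and $f=e^{iy\cos(\cdot)}\ind_\Omega$, then with $\Phi=\cos$ and $f=e^{ix\sin(\cdot)}\ind_\Omega$. Since $\cos\phi\simeq1$ on $I$, and by \eqref{eq:sing} with $\psi=0$,
\begin{align*}
 \|E\ind_\Omega(\cdot,y)\|_{L^s(\R)}&\les\Big(\int_\Omega(\cos\phi)^{1-p}\,d\phi\Big)^{1/p}\les m^{\frac1p}=m^{1-\frac1s},\\
 \|E\ind_\Omega(x,\cdot)\|_{L^s(\R)}&\les\Big(\int_\Omega(\sin\phi)^{1-p}\,d\phi\Big)^{1/p}\les m^{\frac{2-p}p}=m^{1-\frac2s}.
\end{align*}
Next, on $U:=\{(\phi,\psi)\in I^2:\phi<\psi\}$ the map
$$
 \Phi(\phi,\psi):=\omega(\phi)+\omega(\psi)=2\cos\big(\tfrac{\psi-\phi}2\big)\,\omega\big(\tfrac{\phi+\psi}2\big)
$$
is injective, with $J=\sin(\psi-\phi)$. Moreover $(E\ind_\Omega)^2(z)=2\int_U e^{iz\cdot\Phi}\ind_{\Omega\times\Omega}$. So \eqref{eq:HY} and \eqref{eq:sing} give
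$$
 \|(E\ind_\Omega)^2\|_{L^s(\R^2)}\les\Big(\int_\Omega\int_\Omega|\sin(\phi-\psi)|^{1-p}\,d\phi\,d\psi\Big)^{1/p}\les m^{\frac{3-p}p}=m^{2-\frac3s}.
$$
The lemma follows by raising the three estimates to the power $s$.
\end{proof}

\begin{prop}\label{prop:suff}
Let $w$ be a monotone weight and let $\tau,\kappa>0$ be such that
\begin{equation}\label{eq:growth}
 M\Big(\frac T\delta,\frac T{\delta^2}\Big)+M\Big(\frac T{\delta^2},\frac T\delta\Big)\les T^\tau\delta^{-\kappa}\qquad\text{for } 0<\delta\le1\le T.
\end{equation}
Assume $q>2\tau$ and $1<r\le\infty$. If $\kappa<\frac q{r'}$, or if $\kappa=\frac q{r'}$ and $r\le q$, then $\mathcal R^*:L^r(\Sph)\to L^q(\mu)$ is bounded.
\end{prop}

\begin{proof}
Up to finitely many points, $\Sph$ is the union of the images of $\omega(I)$ under the eight maps $(x,y)\mapsto(\pm x,\pm y),(\pm y,\pm x)$. These maps preserve the class of monotone weights satisfying \eqref{eq:growth}. So it is enough to bound $E:L^r(I)\to L^q(\mu)$.

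In both cases $\kappa<q$. Fix $q_0$ with $\max\{2\tau,\kappa\}<q_0<q$ and put $s:=q_0/\tau>2$. Let $\Omega\subset I$ have measure $m\in(0,1)$ and let $S:=\{|E\ind_\Omega|>\lambda\}$. This set is empty unless $\lambda<m$. In that case put $T:=C(m/\lambda)^s$ with a large constant $C\ge1$. By Lemma~\ref{lem:three} and Chebyshev's inequality, the horizontal sections, the vertical sections and the area of $S$ are bounded by $T/m$, $T/m^2$ and $T^2/m^3$, respectively. Lemma~\ref{lem:rectangle} and \eqref{eq:growth} now yield
$$
 \mu(S)\le3M\Big(\frac Tm,\frac T{m^2}\Big)\les T^\tau m^{-\kappa}\simeq\lambda^{-q_0}m^{q_0-\kappa}.
$$
By Theorem~\ref{thm:Marc}, $E:L^{\rho,q}(I)\to L^q(\mu)$ is bounded, where $\kappa=\frac q{\rho'}$. Our assumption says that $r>\rho$ or $r=\rho\le q$, so \eqref{eq:embedding} finishes the proof.
\end{proof}

It remains to compute $M$. Theorem~\ref{thm:main} is a statement about $\mathcal R^*:L^r(\Sph)\to L^q(\mu)$ for the monotone weight
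$$
 w(x,y)=(1+|x|)^{-a}(1+|y|)^{-b},\qquad a:=q\alpha\ \ge\ b:=q\beta.
$$
Here $M(X,Y)=4W_a(X)W_b(Y)$, where for $X\ge1$
\begin{equation}\label{eq:W}
 W_a(X):=\int_0^X(1+t)^{-a}\,dt\simeq
 \begin{cases}X^{(1-a)_+}&\text{if } a\ne1,\\ \log(1+X)&\text{if } a=1.\end{cases}
\end{equation}
Put
$$
 \tau:=(1-a)_++(1-b)_+,\qquad\kappa:=(1-a)_++2(1-b)_+.
$$
After multiplication by $q$, the alternatives in Theorem~\ref{thm:main} become
\begin{itemize}
 \item[(A)] $r=1$ and $b>1$,
 \item[(B)] $r>1$ and $\kappa<\frac q{r'}$,
 \item[(C)] $1<r\le q$, $\kappa=\frac q{r'}$ and $a,b\ne1$.
\end{itemize}
More precisely, ``(i) or (ii)'' is equivalent to (A) if $r=1$ and to (B) if $r>1$. The alternative ``(iii) or (iv)'' is equivalent to (C), because $\kappa>0$ forces $b<1$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main} -- sufficient conditions:}
In case (A) the measure $\mu$ is finite, and $\|\mathcal R^*F\|_\infty\le\|F\|_1$ gives the claim.

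In cases (B) and (C) we have $q>2\tau$. Indeed, for $a\le1$ this is the assumption $\alpha+\beta>\frac2q-\frac12$, and for $a>1$ we have $2\tau=\kappa<q$. In case (C) we have $\tau,\kappa>0$, and \eqref{eq:growth} follows from \eqref{eq:W} and $(1-a)_+\le(1-b)_+$. In case (B) logarithms may occur, but \eqref{eq:growth} holds with $\tau+\eps,\kappa+\eps$ in place of $\tau,\kappa$ for every $\eps>0$. For small $\eps$ we still have $q>2(\tau+\eps)$ and $\kappa+\eps<\frac q{r'}$. So Proposition~\ref{prop:suff} applies in both cases. \qed

\section{Proof of Theorem~\ref{thm:main} -- Necessary conditions}\label{sec:nec}

In the two lemmas of this section, $w$ is a monotone weight for which $\mathcal R^*:L^r(\Sph)\to L^q(\mu)$ is bounded. The first test function is the constant one.

\begin{lem}\label{lem:constant}
If $w(z)\gtrsim(1+|z|)^{-g}$ for $z\in\R^2$, then $g>2-\frac q2$.
\end{lem}

\begin{proof}
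We have $(\mathcal R^*1)(z)=J_0(|z|)$, and
$$
 J_0(t)=\sqrt{\tfrac2{\pi t}}\,\cos\big(t-\tfrac\pi4\big)+O(t^{-3/2})\qquad\text{as } t\to\infty,
$$
see \cite[Appendix~B]{Grafakos}. For large integers $j$ it follows that $|\mathcal R^*1|\gtrsim j^{-1/2}$ on the annulus $\{z: \big||z|-\frac\pi4-j\pi\big|\le1\}$. These annuli are disjoint and have area comparable to $j$. Hence $\mathcal R^*1\in L^q(\mu)$ implies $\sum_jj^{1-g-q/2}<\infty$.
\end{proof}

All other conditions come from Knapp examples.

\begin{lem}\label{lem:knapp}
The sequence $c_k:=2^{-kq/r'}M(2^k,4^k)$, $k\ge1$, is bounded. If $r>1$ and $\inf_kc_k>0$, then $r\le q$.
\end{lem}

\begin{proof}
The operator $E:L^r(I)\to L^q(\mu)$ is bounded as well. Put
$$
 I_k:=(2^{-k-1},2^{-k}),\qquad f_k:=2^{k/r}\ind_{I_k},\qquad Q_k:=Q(2^k,4^k).
$$
For $\phi\in I_k$ and $(x,y)\in Q_k$ we have $|x\sin\phi+y(\cos\phi-1)|\le\frac32<\frac\pi2$. Taking the real part of $e^{-iy}Ef_k$, we get
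\begin{equation}\label{eq:knapp}
 |Ef_k|\gtrsim2^{-k/r'}\ind_{Q_k}.
\end{equation}
Since $\|f_k\|_r\le1$, this proves $c_k\les1$.

Now let $r>1$. For signs $\eta\in\{-1,1\}^N$ put $f_\eta:=\sum_{k=1}^N\eta_kf_k$. The supports are disjoint, so $\|f_\eta\|_r\le N^{1/r}$. Fix $z\in\R^2$ and $k\leq N$. Reversing $\eta_k$ changes $Ef_\eta(z)$ by $\pm2Ef_k(z)$, so $|Ef_\eta(z)|\ge|Ef_k(z)|$ for at least half of all $\eta$. A sum of distinct terms of the geometric sequence $(2^{-kq/r'})_k$ is comparable to its largest term. Together with \eqref{eq:knapp} this gives the pointwise bound
$$
 \sum_{k=1}^N2^{-kq/r'}\ind_{Q_k}\les\max_{k\le N}|Ef_k|^q\le2\cdot2^{-N}\sum_\eta|Ef_\eta|^q.
$$
Integration with respect to $\mu$ yields $c_1+\dots+c_N\les N^{q/r}$ for all $N$. If $\inf_kc_k>0$, this requires $r\le q$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main} -- necessary conditions:}
Lemma~\ref{lem:constant} with $g=a+b$ gives $\alpha+\beta>\frac2q-\frac12$. By \eqref{eq:W},
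$$
 c_k\simeq2^{k(\kappa-q/r')}k^\nu,
$$
where $\nu\in\{0,1,2\}$ counts how many of $a,b$ equal $1$. This sequence is bounded by Lemma~\ref{lem:knapp}. So either $\kappa<\frac q{r'}$, which forces $r>1$ and is (B), or $\kappa=\frac q{r'}$ and $\nu=0$. In the latter case, if $r=1$, then $\kappa=0$ and $b\neq1$, which is (A). If $r>1$, then $c_k\simeq1$ and Lemma~\ref{lem:knapp} gives $r\le q$, which is (C). \qed

\section{Proof of Theorem~\ref{thm:main2} -- Sufficient conditions}

Now let $w(x,y)=(1+|x|+|y|)^{-g}$ with $g:=q\gamma$. This is a monotone weight with $M(X,Y)=M(Y,X)$. Using $t=\max\{|x|,|y|\}$ as the variable of integration, we find for $1\le X\le Y$
\begin{equation}\label{eq:Mradial}
 M(X,Y)\simeq\int_0^Y\frac{\min\{t,X\}}{(1+t)^g}\,dt\simeq
 \begin{cases}
 XY^{1-g}&\text{if } g<1,\\
 X\big(1+\log\frac YX\big)&\text{if } g=1,\\
 X^{2-g}&\text{if } 1<g<2,\\
 \log(1+X)&\text{if } g=2,\\
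 1&\text{if } g>2.
 \end{cases}
\end{equation}
Put $\tau:=(2-g)_+$ and $\kappa:=\max\{3-2g,2-g,0\}$. By \eqref{eq:Mradial}, condition \eqref{eq:growth} holds if $g\notin\{1,2\}$, and for every $g$ it holds with $\tau+\eps,\kappa+\eps$. The assumption $\gamma>\frac2q-\frac12$ is equivalent to $q>2\tau$. The difference $\gamma-\gamma_*$ has the same sign as $\frac q{r'}-\max\{3-2g,2-g\}$, and $\kappa=1$ only for $g=1$. So the alternatives in Theorem~\ref{thm:main2} become
\begin{itemize}
 \item[(A$'$)] $r=1$ and $g>2$,
 \item[(B$'$)] $r>1$ and $\kappa<\frac q{r'}$,
 \item[(C$'$)] $1<r\le q$, $\kappa=\frac q{r'}$ and $g\notin\{1,2\}$.
\end{itemize}
In case (A$'$) the measure $\mu$ is finite and the bound is trivial. In case (B$'$) we apply Proposition~\ref{prop:suff} with $\tau+\eps,\kappa+\eps$ for small $\eps>0$. In case (C$'$) we have $\tau,\kappa>0$ and apply it with $\tau,\kappa$. \qed

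\section{Proof of Theorem~\ref{thm:main2} -- Necessary conditions}

Lemma~\ref{lem:constant} gives $\gamma>\frac2q-\frac12$. By \eqref{eq:Mradial} we have $c_k\simeq2^{k(\kappa-q/r')}k^\nu$, where $\nu=1$ if $g\in\{1,2\}$ and $\nu=0$ otherwise. So Lemma~\ref{lem:knapp} leaves two possibilities. One is $\kappa<\frac q{r'}$, which is (B$'$). The other is $\kappa=\frac q{r'}$ with $\nu=0$. For $r=1$ this is (A$'$). For $r>1$ the same lemma gives $r\le q$, and hence (C$'$). \qed

\end{document}
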